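\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
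\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Non-Obvious Divergent Trajectories of Subgroups and Cones]{Which Subgroups and Cones Have Non-Obvious Divergent Trajectories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple real algebraic group defined over $\Q$ and let $\Gamma$ be an arithmetic subgroup. For a connected subgroup $A$ of an $\R$-split torus of $G$, we give a necessary and sufficient condition for the existence of non-obvious divergent trajectories of $A$ in $G/\Gamma$. The answer was known for almost $\Q$-simple $G$, and we show that the condition previously stated for general $G$ is not sufficient. We also treat cones. For every $n$, a closed convex cone of diagonal matrices has a non-obvious divergent trajectory in $\SL_n(\R)/\SL_n(\Z)$ if and only if it shares a ray with the convex cone generated by the roots which it does not contain. For cones, a classification was known in rank two.
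\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected semisimple algebraic $\Q$-group, $G=\bG(\R)$, and let $\Gamma\subset\bG(\Q)$ be an arithmetic subgroup. Fix a maximal $\Q$-split torus $S$ and a maximal $\R$-split torus $T\supset S$, with Lie algebras $\fs\subset\ft$, and put $a_t=\exp(t)$. By a \textbf{cone} we mean a closed set $C\subset\ft$, $C\neq\{0\}$, which is invariant under multiplication by non-negative scalars. The Lie algebra of a non-trivial connected subgroup $A\subset T$ is an example.

The $C$-trajectory of $x=g\Gamma$ is \textbf{divergent} if the map $C\to G/\Gamma$, $t\mapsto a_tx$, is proper. Dani \cite{D} related such trajectories to singular systems of linear forms. Following Weiss \cite{W1}, we call the trajectory \textbf{obvious} if every unbounded sequence in $C$ has a subsequence $\{t_k\}$ such that
\[
\varrho(a_{t_k}g)v\rightarrow0
\]
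for some $\Q$-representation $\varrho:\bG\to\GL(V)$ and some non-zero $v\in V(\Q)$. We call $t\in\ft$ an \textbf{obvious direction} for $x$ if $\varrho(a_{st}g)v\to0$ as $s\to+\infty$, for some such $\varrho$ and $v$. A trajectory is obvious exactly when all non-zero $t\in C$ are obvious directions (Lemma \ref{lem:directions}).

Weiss \cite[Conjecture 4.11]{W1} predicted that the behavior of a subgroup $A\subset T$ is decided by comparing $\dim A$ with $\rank_\Q\bG$. Two parts of this prediction hold for all $\bG$, and we will use both.

\begin{thm}\label{thm:known}
Let $A$ be a non-trivial connected subgroup of $T$.
\begin{enumerate}
\item \textup{(Weiss \cite{W2})} If $\dim A>\rank_\Q\bG$, then $A$ has no divergent trajectory.
\item \textup{(Solan--Tamam \cite[Theorem 1.3]{ST})} If $\dim A=\rank_\Q\bG$, then every divergent trajectory of $A$ is obvious.
\end{enumerate}
\end{thm}

The third part asks for non-obvious divergent trajectories when $0<\dim A<\rank_\Q\bG$. Tamam \cite{T2} established it for almost $\Q$-simple groups, after special cases in \cite{D,W1}, and observed that it fails in general. Our first result is the complete answer. Let $\bG_A$ be the smallest connected normal $\Q$-subgroup of $\bG$ which contains $A$.

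\begin{thm}\label{thm:main}
Let $A$ be a non-trivial connected subgroup of $T$.
\begin{enumerate}
\item $A$ has a divergent trajectory in $G/\Gamma$ if and only if
\begin{equation}\label{eq:hall}
\dim(A\cap\bN)\le\rank_\Q\bN\quad\text{for every connected normal $\Q$-subgroup $\bN$.}
\end{equation}
\item $A$ has a non-obvious divergent trajectory if and only if \eqref{eq:hall} holds and
\begin{equation}\label{eq:strict}
\dim A<\rank_\Q\bG_A.
\end{equation}
\end{enumerate}
When \eqref{eq:hall} and \eqref{eq:strict} hold, a dense set of points has non-obvious trajectories which escape at linear speed. If $\bG$ is also almost $\Q$-simple, these points can be taken to have no obvious direction at all.
\end{thm}

Here a $C$-trajectory \textbf{escapes at linear speed} if $d(a_tx,x)\ge c\|t\|$ for some $c>0$ and all large $t\in C$, where $d$ comes from a right-invariant Riemannian metric on $G$. Up to the constant, no faster escape is possible.

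Part (1) is stated in \cite[Theorem 1.2]{T2}, and a sufficient condition for non-obvious divergence in general $\bG$ is stated in \cite[Theorem 1.3]{T2}. The reduction to almost $\Q$-simple groups in that paper writes $A$ as the product of its intersections with the factors of $\bG$, which is not possible for a general $A$. Example \ref{ex:counter} shows that the second statement fails for some $A$ which are not products.

The existence statements in Theorem \ref{thm:main} come from a result on arbitrary cones. Use the Killing form $(\cdot,\cdot)$ to view the set $\Phi_\Q$ of $\Q$-roots as a subset of $\fs$, and let $\pi:\ft\to\fs$ be the orthogonal projection. For a cone $C$ define
\[
D(C)=\text{the convex cone generated by }\Phi_\Q\setminus\pi(C),
\]
with $D(C)=\{0\}$ if there are no such roots.

\begin{thm}\label{thm:exist}
Let $C$ be a cone, not necessarily convex, with $C\cap\ker\pi=\{0\}$. There is a dense set of $x\in G/\Gamma$ such that the $C$-trajectory of $x$ escapes at linear speed and no $t\in\pi^{-1}(D(C))$ is an obvious direction for $x$. In particular, if $\pi(C)\cap D(C)\ne\{0\}$, then $C$ has non-obvious divergent trajectories.
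\end{thm}

Non-obvious trajectories of cones were constructed by Weiss \cite{W1} and by Tamam \cite{T1}. The latter treats cones on which two $\Q$-fundamental weights are bounded below by $\epsilon\|t\|$. For these cones $D(C)=\fs$. On spaces of lattices, Theorem \ref{thm:exist} is sharp for every convex cone and in every direction.

\begin{thm}\label{thm:cones}
Let $G=\prod_j\SL_{n_j}(\R)$ and $\Gamma=\prod_j\SL_{n_j}(\Z)$, let $S=T$ be the diagonal group, and let $C$ be a convex cone. A non-zero $t\in C$ is an obvious direction for every point with a divergent $C$-trajectory if and only if $t\notin D(C)$. Hence $C$ has a non-obvious divergent trajectory if and only if $C\cap D(C)\neq\{0\}$.
\end{thm}

The main step is the following rigidity statement. Write $[n]=\{1,\dots,n\}$. For $\emptyset\ne I\subsetneq[n]$, let $\R^I\subset\R^n$ be the coordinate subspace and put
\[
E_I=\Big\{t\in\R^n\::\:\sum_i t_i=0,\quad t_i\le0\text{ for }i\in I,\quad t_j\ge0\text{ for }j\notin I\Big\}.
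\]

\begin{thm}\label{thm:rigid}
The $E_I$-trajectory of a unimodular lattice $\Lambda\subset\R^n$ is divergent if and only if $\Lambda\cap\R^I$ spans $\R^I$.
\end{thm}

The cone $E_I$ is the closure of an expanding cone in the sense of Shi \cite{Sh}. Taking $|I|=1$ recovers Margulis's description of the divergent orbits of the full diagonal group \cite[Appendix]{TW}. The cones with only obvious divergent trajectories were classified for $\rank_\Q\bG=\rank_\R\bG=2$ by Tamam \cite{T1}, extending results of \cite{W1}; this covers the case of $\SL_3$. Recent work of Guan and Wu \cite{GW} estimates the Hausdorff dimension of divergent trajectories for certain narrow cones, which is a different question. We do not know whether Theorem \ref{thm:cones} holds for all groups with $\rank_\Q\bG=\rank_\R\bG$. Our proof of Theorem \ref{thm:rigid} uses the connectivity of matroid complexes, and this step is special to type $A$.

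\subsection{Overview of the paper}
In \S\ref{sec:position} we use \eqref{eq:hall} to conjugate $A$ so that $\pi$ is injective on its Lie algebra. This combines the reflection argument of \cite[\S2]{T2} with Rado's theorem on transversals. In \S\ref{sec:weights} we collect the facts on rational weights which we need, and \S\ref{sec:examples} contains two examples.

Theorems \ref{thm:exist} and \ref{thm:main} are proved in \S\ref{sec:construction}. The construction follows the scheme of Khintchine \cite{K}, as developed in \cite{D,W1} and axiomatized in \cite{KMWW}. Whereas \cite{T2} alternates between two large subgroups, we move along one root subgroup at a time, so that each root outside $\pi(C)$ can be used.

Theorems \ref{thm:rigid} and \ref{thm:cones} are proved in \S\ref{sec:lattices}, by applying Brouwer's theorem to a map built in \S\ref{sec:flags}. The idea of studying a torus orbit through the topology of its cover by cusp neighborhoods is taken from \cite{Mc,W2,T1,ST}. The new difficulty is that $E_I$ has a boundary, with many faces.

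\section{Projecting a Subgroup to the $\Q$-Split Torus}\label{sec:position}

We refer to \cite{Bor,BT} for the structure theory. Let $\bG_1,\dots,\bG_\ell$ be the almost $\Q$-simple factors of $\bG$. There are corresponding orthogonal decompositions $\ft=\bigoplus\ft_j$, $\fs=\bigoplus\fs_j$ and $\pi=\bigoplus\pi_j$. Put $r_j=\dim\fs_j$. For $J\subset\{1,\dots,\ell\}$, let $\bG_J$ be the product of the $\bG_j$ with $j\in J$, and let $\ft_J,\fs_J,r_J$ be the corresponding sums. The $\bG_J$ are exactly the connected normal $\Q$-subgroups. Thus, if $\fa$ is the Lie algebra of $A$, condition \eqref{eq:hall} reads
\[
\dim(\fa\cap\ft_J)\le r_J\quad\text{for all }J.
\]

Let $\Phi_\R\subset\ft$ be the $\R$-root system and $\cW=\prod\cW_j$ its Weyl group. Each element of $\cW$ is induced by an element of $N_G(T)$. If $r_j>0$, then $\Phi_\Q\cap\fs_j$ is an irreducible root system in $\fs_j$. The system $\Phi_\R\cap\ft_j$, however, may be reducible.

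\begin{lem}\label{lem:roots}
Let $\Phi$ be an irreducible root system in $V$, and let $V_1\subsetneq V$ be a subspace. Then $\Phi\setminus V_1$ spans $V$. In particular, $\Phi$ is not contained in a union of two proper subspaces.
\end{lem}

\begin{proof}
Let $U\ne0$ be the span of $\Phi\setminus V_1$. The reflection in a root of $V_1$ preserves $V_1$, so it preserves $U$. The reflection in any other root preserves $U$ because that root lies in $U$. The Weyl group acts irreducibly, so $U=V$.
\end{proof}

The next lemma is \cite[Theorem 2.2]{T2}. The proof there takes $\Phi_\R$ to be irreducible, so we give a version which also covers restrictions of scalars.

\begin{lem}\label{lem:simple}
Suppose that $\bG$ is almost $\Q$-simple, and let $\fb\subset\ft$ be a subspace with $\dim\fb\le\dim\fs$. Then $\pi w$ is injective on $\fb$ for some $w\in\cW$.
\end{lem}

\begin{proof}
Let $\ft'$ be the span of an irreducible component of $\Phi_\R$, so that $\ft'=\ft\cap\fg'$ for a simple ideal $\fg'$ of $\fg=\operatorname{Lie}(G)$. We first check that $\fs$ projects injectively to $\ft'$. The kernel of the projection is the Lie algebra of the kernel of the action of $S$ on $\fg'$. Every algebraic subgroup of a $\Q$-split torus is defined over $\Q$, so this kernel is spanned by rational vectors. A non-zero rational vector in it would generate a non-zero ideal which is defined over $\Q$ and centralizes $\fg'$. This is impossible, since $\bG$ is almost $\Q$-simple.

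Replace $\fb$ by a $\cW$-translate for which $\dim\pi(\fb)$ is maximal, and suppose that $0\ne b\in\fb\cap\ker\pi$. Then some $0\ne u\in\fs$ is orthogonal to $\pi(\fb)$. Choose $\ft'$ on which $b$ has non-zero projection. As $u$ also has non-zero projection to $\ft'$, Lemma \ref{lem:roots} gives $\beta\in\Phi_\R$ with $(\beta,b)\ne0$ and $(\beta,u)\ne0$. The reflection $s_\beta$ satisfies
\[
\pi s_\beta(b')=\pi(b')-\frac{2(\beta,b')}{(\beta,\beta)}\,\pi(\beta)\qquad(b'\in\fb).
\]
Taking $b'=b$ shows that $\pi s_\beta(\fb)$ contains $\pi(\beta)$, and then that it contains $\pi(\fb)$. But $(\pi(\beta),u)\neq0$, so $\pi(\beta)\notin\pi(\fb)$. This contradicts maximality.
\end{proof}

We use Rado's theorem in its defect form (see \cite[\S11.2]{O}). Let $B_1,\dots,B_N$ be subspaces of a finite-dimensional vector space $B$, and suppose that
\begin{equation}\label{eq:rado}
|K|+\dim\sum_{i\notin K}B_i\ge\dim B\quad\text{for all }K\subset\{1,\dots,N\}.
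\end{equation}
Then one can choose one vector from each $B_i$ so that the chosen vectors span $B$.

\begin{prop}\label{prop:position}
If \eqref{eq:hall} holds, then $\pi w$ is injective on $\fa$ for some $w\in\cW$. If \eqref{eq:strict} also holds, then $w$ can be chosen so that, in addition, $\pi w(\fa)$ is not of the form $\fs_J$.
\end{prop}

\begin{proof}
For each $j$, consider the space of functionals on $\fa$ which factor through the projection to $\ft_j$. List this subspace of $\fa^*$ exactly $r_j$ times. Given a set $K$ of positions in the list, let $J$ be the set of those $j$ all of whose copies are in $K$. Then $|K|\ge r_J$, and the spaces outside $K$ span the annihilator of $\fa\cap\ft_J$. So \eqref{eq:hall} implies \eqref{eq:rado}. We obtain linear maps $f_j:\ft_j\to\R^{r_j}$ such that $\bigoplus f_j$ is injective on $\fa$.

Fix $j$, and let $\fb\subset\fa$ be the common kernel of the $f_i$ with $i\ne j$. It projects isomorphically onto a subspace of $\ft_j$ of dimension at most $r_j$. By Lemma \ref{lem:simple}, we can replace $f_j$ by $\pi_jw_j$ for a suitable $w_j\in\cW_j$ and keep $\bigoplus f_i$ injective on $\fa$. Doing this for each $j$ in turn proves the first claim.

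Suppose now that \eqref{eq:strict} holds and that $\pi w(\fa)=\fs_J$. We have $\bG_A=\bG_{J_0}$, where $J_0$ is the set of $j$ for which $\fa$ has non-zero projection to $\ft_j$. Since $r_J=\dim\fa<r_{J_0}$, there is $j\in J_0\setminus J$ with $r_j>0$. Apply Lemma \ref{lem:simple} to a line in the projection of $\fa$ to $\ft_j$. This lets us change $w_j$ so that $\pi w(\fa)$ has non-zero projection to $\fs_j$. The $\fs_J$-component of $\pi w$ is unchanged and is still bijective on $\fa$. The new image has dimension $r_J$, projects onto $\fs_J$, and projects non-trivially to $\fs_j$. Hence it is not of the form $\fs_{J'}$.
\end{proof}

\section{Rational Weights and Contracted Vectors}\label{sec:weights}

For a representation $\varrho:\bG\to\GL(V)$ and $t\in\ft$, let $V^-(t)$ be the sum of the $T$-weight spaces whose weight is negative at $t$. Thus $t$ is an obvious direction for $g\Gamma$ if and only if $\varrho(g)v\in V^-(t)$ for some $\Q$-representation $\varrho$ and some non-zero $v\in V(\Q)$.

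\begin{lem}\label{lem:directions}
The $C$-trajectory of $x$ is obvious if and only if every non-zero $t\in C$ is an obvious direction for $x$.
\end{lem}

\begin{proof}
If the trajectory is obvious, apply the definition to the sequence $\{kt\}$. Conversely, an unbounded sequence in $C$ has a subsequence with $\|t_k\|\to\infty$ and $t_k/\|t_k\|\to t\in C$. A weight which is negative at $t$ tends to $-\infty$ along this subsequence.
\end{proof}

Let $\bZ$ be the centralizer of $S$ in $\bG$. It is a connected $\Q$-group which contains $T$. For $\alpha\in\Phi_\Q$, let $\bU_\alpha$ be the unipotent $\Q$-group with Lie algebra $\fg_\alpha\oplus\fg_{2\alpha}$.

\begin{lem}\label{lem:character}
For each $\Q$-character $\lambda$ of $\bZ$ there is $u\in\fs$ such that $d\lambda(t)=(u,t)$ for all $t\in\ft$.
\end{lem}

\begin{proof}
For $u\in\fs$ and $X\in\operatorname{Lie}(\bZ)$ we have $(u,X)=\sum_\alpha(\alpha,u)\operatorname{tr}(\operatorname{ad}X|_{\fg_\alpha})$. Each trace is the differential of a $\Q$-character of $\bZ$. The functionals $(u,\cdot)$ form a space of dimension $\dim\fs$. Since $\bZ/S$ is $\Q$-anisotropic, the differentials of all $\Q$-characters span a space of dimension at most $\dim\fs$. The two spaces therefore coincide.
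\end{proof}

\begin{lem}\label{lem:trace}
Let $\Psi\subset\Phi_\Q$, and let $Y\ne0$ be a $\Q$-subspace of a $\Q$-representation $V$. Suppose that $Y$ is invariant under $\bZ$ and under $\bU_\alpha$ for all $\alpha\in\Psi$. If $\pi(t)$ lies in the convex cone generated by $\Psi$, then $Y\not\subset V^-(t)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:character} to the determinant of the action of $\bZ$ on $Y$. It gives $u\in\fs$ such that the trace of each $t'\in\ft$ on $Y$ is $(u,t')$.

Let $\alpha\in\Psi$, and let $X\in\fg_\alpha$ be rational and non-zero. By the Jacobson--Morozov theorem, $X$ lies in a rational $\mathfrak{sl}_2$-triple $(X,h,X')$ with $X'\in\fg_{-\alpha}$. The element $h$ commutes with $\fs$ and is diagonalizable over $\Q$, so $h\in\fs$. The identity $(h,u')=(\alpha,u')(X,X')$ for $u'\in\fs$ then gives $h=2\alpha/(\alpha,\alpha)$. Now $X$ annihilates the line $\bigwedge^{\dim Y}Y$, so $h$ has a non-negative eigenvalue on it. That is, $(u,\alpha)\ge0$. Hence the trace $(u,t)=(u,\pi(t))$ of $t$ on $Y$ is non-negative.
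\end{proof}

Let $\varrho_0$ be the representation of $\bG$ on the exterior algebra $\bigwedge\fg$. For a maximal parabolic $\Q$-subgroup $\bP\supset S$, let $v_\bP$ be a rational vector spanning the top exterior power of the Lie algebra of the unipotent radical of $\bP$. The group $\bP$ contains $\bZ$ and preserves the line $\R v_\bP$. By Lemma \ref{lem:character},
\[
\varrho_0(a_t)v_\bP=e^{(\chi_\bP,t)}v_\bP\qquad(t\in\ft)
\]
for some $\chi_\bP\in\fs$. The finitely many vectors $\chi_\bP$ generate the edges of the Weyl chambers of $\Phi_\Q$, and $\bU_\alpha\subset\bP$ if and only if $(\chi_\bP,\alpha)\ge0$.

\begin{lem}\label{lem:contract}
Let $C$ be a cone with $C\cap\ker\pi=\{0\}$. There is $c>0$ with the following property. If $\bH=\bZ$, or $\bH=\bU_\alpha$ with $\alpha\notin\pi(C)$, then for each $t\in C$ there is $\bP\supset\bH$ with $(\chi_\bP,t)\le-2c\|t\|$.
\end{lem}

\begin{proof}
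By compactness of the unit sphere of $C$, it suffices to find $\bP\supset\bH$ with $(\chi_\bP,t)<0$ for each non-zero $t\in C$. For $\bH=\bZ$ this is possible because $\pi(t)\ne0$ and the chambers cover $\fs$. Let $\bH=\bU_\alpha$. The half-space $\{u\in\fs:(u,\alpha)\ge0\}$ is a union of closed chambers, so it is generated as a convex cone by the $\chi_\bP$ with $\bP\supset\bU_\alpha$. If all these were non-negative at $t$, then $\pi(t)$ would be a positive multiple of $\alpha$. This contradicts $\alpha\notin\pi(C)$.
\end{proof}

\section{Two Special Cases}\label{sec:examples}

The first example shows why \eqref{eq:strict} cannot be tested on a single factor.

\begin{example}\label{ex:counter}
Let $\bG_1=\SL_3$, let $\bG_2$ be the restriction of scalars of $\SL_2$ from $\Q(\sqrt2)$ to $\Q$, and let $\bG=\bG_1\times\bG_2$. Then $r_1=2$, $r_2=1$ and $\dim\ft_1=\dim\ft_2=2$. Let $\fa$ be a hyperplane of $\ft$ which contains neither $\ft_1$ nor $\ft_2$. We have
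\[
\dim(\fa\cap\ft_1)=1<r_1,\qquad\dim(\fa\cap\ft_2)=1=r_2,\qquad\dim\fa=3=r_1+r_2.
\]
So \eqref{eq:hall} holds and $0<\dim(A\cap\bG_1)<\rank_\Q\bG_1$. These are the hypotheses of \cite[Theorem 1.3]{T2}. Nevertheless, every divergent trajectory of $A$ is obvious, by Theorem \ref{thm:known}(2).
\end{example}

The second example shows how little it takes to pass from one case of Theorem \ref{thm:cones} to the other.

\begin{example}
Let $G=\SL_4(\R)$ and $\Gamma=\SL_4(\Z)$. The roots in $E_{\{1\}}$ are the multiples of $e_j-e_1$, $j=2,3,4$, and $D(E_{\{1\}})=\{t_1\ge0\}$. This half-space meets $E_{\{1\}}$ only at $0$, so all divergent trajectories of $E_{\{1\}}$ are obvious. Now let $u=(0,1,1,-2)$ and $C=E_{\{1\}}+\R_{\ge0}u$. This cone contains no further roots, so $C\cap D(C)=\R_{\ge0}u$. Thus $C$ has non-obvious divergent trajectories, and for each of them $\R_{>0}u$ is the only non-obvious ray of $C$.
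\end{example}

\section{Root Subgroups and Divergent Trajectories}\label{sec:construction}

We keep the notation of \S\ref{sec:position} and \S\ref{sec:weights}. We use real approximation \cite[Theorem 7.7]{PR}: if $\bH$ is a connected linear algebraic $\Q$-group, then $\bH(\Q)$ is dense in $\bH(\R)$. In particular, the rational points in any neighborhood of the identity are Zariski dense in $\bH$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\bH_1,\dots,\bH_k$ be a list consisting of $\bZ$ and the groups $\bU_\alpha$ with $\alpha\notin\pi(C)$. Let $\bH$ be the connected $\Q$-group which they generate. By \cite[Proposition 2.2]{Bor}, $\bH$ is a finite product $\bH_{i_m}\cdots\bH_{i_1}$.

Fix a $\Gamma$-invariant lattice $\mathcal L$ of rational vectors in $\bigwedge\fg$, and define
\[
\delta(g)=\min_{0\ne v\in\mathcal L}\|\varrho_0(g)v\|.
\]
Then $\log\delta$ descends to a Lipschitz function on $G/\Gamma$. Let $c$ be as in Lemma \ref{lem:contract}. For each $q\in\bG(\Q)$, each $i$, and each compact $B\subset\bH_i(\R)$, there is $M$ such that
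\begin{equation}\label{eq:uniform}
\delta(a_thq)\le Me^{-2c\|t\|}\qquad(t\in C,\ h\in B).
\end{equation}
Indeed, take $\bP\supset\bH_i$ from Lemma \ref{lem:contract}. A fixed integer multiple of $\varrho_0(q^{-1})v_\bP$ lies in $\mathcal L$, and $h$ multiplies $v_\bP$ by a bounded scalar.

Fix $q_0\in\bG(\Q)$. By \eqref{eq:uniform} there is $R$ such that $q=q_0$ satisfies
\begin{equation}\label{eq:good}
\delta(a_tq)<e^{-c\|t\|}\quad\text{for all }t\in C\text{ with }\|t\|\ge R.
\end{equation}
With this $R$ fixed, call $q\in\bG(\Q)$ \textbf{good} if it satisfies \eqref{eq:good}.

If $q$ is good, then so is $hq$ for all $h\in\bH_i(\Q)$ close enough to the identity. This follows from \eqref{eq:uniform} for $\|t\|$ larger than some $R_1$, and from continuity on the compact set $\{t\in C:R\le\|t\|\le R_1\}$.

Let $X\subset G$ be the closure of the set of good points. Every point of $X$ satisfies \eqref{eq:good} with a weak inequality, so its $C$-trajectory escapes at linear speed.

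Consider the Zariski closed sets
\[
\cV=\{g\in\bG\::\:\varrho(g)v\in V^-(t)\},
\]
where $\varrho$ is a $\Q$-representation on $V$, $0\neq v\in V(\Q)$ and $\pi(t)\in D(C)$. Each $\varrho$ has only finitely many subspaces $V^-(t)$, so there are countably many such sets. We claim that each $\cV\cap X$ is nowhere dense in $X$. It is enough to show that an open set $\Omega\subset G$ which contains a good point $q$ also contains a good point outside $\cV$.

The span of $\varrho(\bH(\Q)q)v$ is a non-zero $\bH$-invariant $\Q$-subspace. By Lemma \ref{lem:trace} it is not contained in $V^-(t)$. Hence
\[
\bH_{i_m}\cdots\bH_{i_1}q\not\subset\cV.
\]
The set of $h\in\bH_{i_1}$ with $\bH_{i_m}\cdots\bH_{i_2}hq\subset\cV$ is therefore a proper Zariski closed subset of $\bH_{i_1}$. Choose $h\in\bH_{i_1}(\Q)$ outside it, so close to the identity that $q'=hq$ is good and lies in $\Omega$. Then $\bH_{i_m}\cdots\bH_{i_2}q'\not\subset\cV$. After $m$ such steps we reach a good point of $\Omega\setminus\cV$, which proves the claim.

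By Baire's theorem, the points of $X$ which lie in none of the sets $\cV$ are dense in $X$. These points have both required properties, and $q_0$ lies in their closure. Since $q_0\in\bG(\Q)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with necessity. Suppose that $Ag\Gamma$ diverges. Let $\bN$ be a connected normal $\Q$-subgroup and put $N=\bN(\R)$. The group $A'=g^{-1}(A\cap N)^\circ g$ lies in an $\R$-split torus of $N$. Its orbit map $A'\to G/\Gamma$ through the identity coset is proper, and it factors through $N/(N\cap\Gamma)$. So $A'$ has a divergent trajectory in $N/(N\cap\Gamma)$, and Theorem \ref{thm:known}(1) gives \eqref{eq:hall}.

Suppose also that \eqref{eq:strict} fails, and take $\bN=\bG_A$. Then $A'=g^{-1}Ag$ has dimension $\rank_\Q\bN$. By Theorem \ref{thm:known}(2), its trajectory through the identity coset of $N/(N\cap\Gamma)$ is obvious. Every $\Q$-representation of $\bN$ embeds over $\Q$ in the restriction of a $\Q$-representation of $\bG$, because $\Q[\bG]\to\Q[\bN]$ is surjective and $\bN$ is reductive. Finally, $\varrho(g^{-1}a_kg)v\to0$ implies $\varrho(a_kg)v\to0$. Hence $Ag\Gamma$ is obvious.

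We turn to sufficiency. The statement is unchanged when $A$ is conjugated by an element of $N_G(T)$. If \eqref{eq:hall} holds, then by Proposition \ref{prop:position} we may assume that $\pi$ is injective on $\fa$. Theorem \ref{thm:exist} with $C=\fa$ then gives divergent trajectories.

If \eqref{eq:strict} also holds, we may assume further that $\pi(\fa)$ is not of the form $\fs_J$. Let $J=\{j:\fs_j\subset\pi(\fa)\}$. The set $\Phi_\Q\setminus\pi(\fa)$ is symmetric, so Lemma \ref{lem:roots} shows that $D(\fa)$ is the sum of the $\fs_j$ with $j\notin J$. As $\pi(\fa)$ strictly contains $\fs_J$, it meets $D(\fa)$ non-trivially. Theorem \ref{thm:exist} now gives a dense set of non-obvious trajectories which escape at linear speed. If $\bG$ is almost $\Q$-simple, then $D(\fa)=\fs$, and these points have no obvious direction.
\end{proof}

\section{Flags and Independent Coordinates}\label{sec:flags}

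This section involves no arithmetic. Let $W\subset\R^n$ be a subspace of dimension $k$, and let $\Pi_W$ be the orthogonal projection onto it. For $K\subset[n]$ with $|K|=k$, let $\hat p_K(W)$ be the absolute value of the $K$-th coordinate of a unit vector in $\bigwedge^kW$. We have
\begin{equation}\label{eq:dual}
\hat p_K(W)=\hat p_{[n]\setminus K}(W^\perp).
\end{equation}
For non-empty $L\subset[n]$ put
\[
c_L(W)=\min\{\|\Pi_Wu\|\::\:u\in\R^L,\ \|u\|=1\}.
\]
This is continuous in $W$, non-decreasing in $W$ and non-increasing in $L$. It is positive exactly when the coordinate functions indexed by $L$ are linearly independent on $W$.

Fix $\emptyset\ne J\subsetneq[n]$ and put $m=n-|J|$. Let $\Delta^J$ be the simplex of probability vectors supported on $J$. Define the subcomplexes
\begin{align*}
\Ind(W)&=\{y\in\Delta^J:c_{\operatorname{supp}y}(W)>0\},\\
\Ind_\eta(W)&=\{y\in\Delta^J:c_{\operatorname{supp}y}(W)\ge\eta\}.
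\end{align*}
The first is the independence complex of a matroid on $J$. The rank of this matroid is the dimension of the projection of $W$ to $\R^J$, which is at least $\dim W-m$. The independence complex of a matroid of rank $\rho\geq1$ is shellable of dimension $\rho-1$, and hence is $(\rho-2)$-connected \cite{Bj}. (Here $(-1)$-connected means non-empty.) Therefore
\begin{equation}\label{eq:connected}
\Ind(W)\text{ is $(p-1)$-connected whenever }p\ge0\text{ and }\dim W\ge m+p+1.
\end{equation}
The complex $\Ind_\eta(W)$ need not come from a matroid. The following lemma makes up for this.

\begin{lem}\label{lem:sandwich}
For each $\eta>0$ there is $\eta'\in(0,\eta]$, depending only on $\eta$ and $n$, with the following property. For every $W$ there is a subspace $W'$ of the same dimension such that
\[
\Ind_\eta(W)\subset\Ind(W')\subset\Ind_{\eta'}(W).
\]
\end{lem}

\begin{proof}
Each $W'$ has a neighborhood in its Grassmannian on which $c_L<\eta$ for all $L$ with $c_L(W')=0$, and $c_L>c_L(W')/2$ for all other $L$. Cover the Grassmannians by finitely many such neighborhoods.
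\end{proof}

For a finite set $\cF$ of subspaces, let $|\cF|$ be the simplicial complex whose simplices are the chains of $\cF$ under inclusion.

\begin{prop}\label{prop:map}
There are $\theta,\varepsilon>0$, depending only on $n$, with the following property. Let $\cF$ be a finite set of proper subspaces of $\R^n$ of dimension at least $m$. Suppose that for each $W\in\cF$ of dimension $m$ there is $j(W)\in J$ with $\operatorname{dist}(e_{j(W)},W)\le\theta$. Then there is a continuous map $F:|\cF|\to\Delta^J$ such that, whenever $z$ lies in the simplex of a chain with largest member $W$, there is $K\subset[n]$ with
\[
|K|=\dim W,\qquad\operatorname{supp}F(z)\subset K,\qquad\hat p_K(W)\ge\varepsilon.
\]
\end{prop}

\begin{proof}
Put $\eta_{-1}=1/2$, and let $\eta_p$ be the number which Lemma \ref{lem:sandwich} assigns to $\eta_{p-1}$. Set $\eta=\eta_n$ and $\theta=\eta^2/2$.

We first define $F$ on the chains with no member of dimension $m$, by induction on skeleta. We require that a $p$-simplex with largest member $W$ be mapped into $\Ind_{\eta_p}(W)$. For such a simplex, $\dim W\ge m+p+1$. By induction and monotonicity, its boundary is mapped into $\Ind_{\eta_{p-1}}(W)$, and so into the complex $\Ind(W')$ of Lemma \ref{lem:sandwich}. By \eqref{eq:connected}, the map extends over the simplex with values in $\Ind(W')\subset\Ind_{\eta_p}(W)$. This completes the induction.

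Every other chain consists of one member $W_0$ of dimension $m$, followed by a possibly empty chain $\sigma$ of the first kind. With $j=j(W_0)$, set $F(W_0)=e_j$ and
\[
F\big((1-\tau)z+\tau W_0\big)=(1-\tau)F(z)+\tau e_j\qquad(z\in\sigma,\ 0\le\tau\le1).
\]
This defines a continuous map on $|\cF|$. Let $W\supset W_0$ be the largest member of the chain, so that $\|\Pi_We_j-e_j\|\le\theta$. Suppose that $j\notin L$, and that either $L=\emptyset$ or $c_L(W)\ge\eta$. For a unit vector $u=u'+\tau e_j$ with $u'\in\R^L$, we have $|\langle u',\Pi_We_j\rangle|\le\theta\|u'\|$. Hence
\[
\|\Pi_Wu\|^2\ge\eta^2\|u'\|^2-2\theta|\tau|\,\|u'\|+(1-\theta^2)\tau^2\ge\eta^2-\theta=\eta^2/2.
\]
It follows that $F$ maps every chain with largest member $W$ into $\Ind_{\eta/2}(W)$.

Finally, the set $\{W:c_L(W)\ge\eta/2\}$ is compact. The continuous function $\max_{K\supset L}\hat p_K(W)$ is positive on it, since independent coordinate functions on $W$ extend to a basis of $W^*$ made of coordinate functions. A common positive lower bound, over all $L$ and all dimensions, is the required $\varepsilon$.
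\end{proof}

\section{Cones in the Space of Lattices}\label{sec:lattices}

Let $\Lambda\subset\R^n$ be a unimodular lattice. A subspace $W$ is \textbf{rational} if it is spanned by $W\cap\Lambda$. In that case let $p_W$ be the wedge product of a basis of $W\cap\Lambda$. For $K\subset[n]$ write $t_K=\sum_{i\in K}t_i$. The matrix $a_t$ multiplies the $K$-th coordinate of $p_W$ by $e^{t_K}$.

Let $\lambda_1(t)\le\dots\le\lambda_n(t)$ be the successive minima of $a_t\Lambda$. Define the continuous functions
\[
\gamma_k(t)=\log\frac{\lambda_{k+1}(t)}{\lambda_k(t)}\quad(1\le k<n),\qquad\psi(t)=\max_k\gamma_k(t).
\]
By Mahler's criterion, $\psi\to\infty$ along a divergent trajectory. When $\gamma_k(t)>0$, the vectors $v\in\Lambda$ with $\|a_tv\|\le\lambda_k(t)$ span a rational subspace $W_k(t)$ of dimension $k$. These subspaces form a chain, and $W_k$ is locally constant on $\{\gamma_k>0\}$.

\begin{lem}\label{lem:minkowski}
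There is $M=M(n)$ such that the following hold whenever $\gamma_k(t)>0$ and $W=W_k(t)$.
\begin{enumerate}
\item $\|a_tp_W\|\le Me^{-\gamma_k(t)/2}$.
\item $e^{\gamma_k(t)}\|a_tp_W\|\le M\|a_tp_{W'}\|$ for every rational $W'\ne W$ of dimension $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|a_tp_W\|\le\lambda_1\cdots\lambda_k$. By Minkowski's second theorem, $\lambda_1\cdots\lambda_n\ll1$. Each of the last $n-k$ minima is at least $e^{\gamma_k}(\lambda_1\cdots\lambda_k)^{1/k}$, so $\lambda_1\cdots\lambda_k\ll e^{-k(n-k)\gamma_k/n}$. Since $k(n-k)/n\ge1/2$, this gives (1). The $i$-th minimum of $a_t(\Lambda\cap W')$ is at least $\lambda_i$, and the $k$-th is at least $\lambda_{k+1}$ because $W'\neq W$. Minkowski's second theorem in $a_tW'$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Put $E=E_I$, $m=|I|$ and $J=[n]\setminus I$. The non-zero points of $E$ are uniquely written as
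\[
t=s(y-x),\qquad x\in\Delta^I,\quad y\in\Delta^J,\quad s>0.
\]
If $\R^I$ is rational, then $a_t$ multiplies $p_{\R^I}$ by $e^{-s}$, and the trajectory diverges. For the converse, suppose that the trajectory diverges and that $\R^I$ is not rational. Let $\theta,\varepsilon$ be as in Proposition \ref{prop:map}.

\smallskip
\emph{Step 1: persistent subspaces.}
Call a rational subspace $W$ of dimension $m$ \textbf{persistent} if $\gamma_m$ is unbounded on $\{t\in E:\gamma_m(t)>0,\ W_m(t)=W\}$. Suppose that $W'\ne W$, and that $p_W$ and $p_{W'}$ have the same set of non-zero coordinates. Then $\|a_tp_{W'}\|/\|a_tp_W\|$ is bounded in $t$, so $W$ is not persistent, by Lemma \ref{lem:minkowski}(2). Hence there are only finitely many persistent subspaces.

Choose $b$ in the interior of $E$ such that the sums $b_K$, $|K|=m$, are distinct. The smallest of them is $b_I$. If $W$ is persistent, then $W\ne\R^I$, so $p_W$ has a non-zero coordinate other than the $I$-th. As $N\to\infty$, the subspace $a_{Nb}W$ therefore converges to $\R^K$ for some $K\ne I$, and this $K$ meets $J$.

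Since $E+Nb\subset E$, the $E$-trajectory of $a_{Nb}\Lambda$ diverges, and each persistent subspace of $a_{Nb}\Lambda$ has the form $a_{Nb}W$ with $W$ persistent for $\Lambda$. Replacing $\Lambda$ by $a_{Nb}\Lambda$ for a large $N$, we may assume that
\begin{equation}\label{eq:persistent}
\text{each persistent subspace is within distance $\theta$ of some $e_j$, $j\in J$.}
\end{equation}

\smallskip
\emph{Step 2: a cross-section which avoids the other $m$-dimensional subspaces.}
Let $\mu>0$ be the minimum of $\|p_W\|$ over all non-zero rational subspaces. Choose $R>0$ such that
\begin{equation}\label{eq:R}
\psi(t)>0\quad\text{and}\quad Me^{-\psi(t)/4}<\varepsilon\mu\qquad\text{for all }t\in E\text{ with }s\ge R.
\end{equation}
From now on we consider only such $t$. Call $k$ \textbf{active} at $t$ if $\gamma_k(t)\ge\psi(t)/2$.

For a non-persistent rational $W$ of dimension $m$, let $B_W$ be the set of $t$ at which $m$ is active and $W_m(t)=W$. The set where $m$ is active is closed, and $W_m$ is locally constant on it. So the sets $B_W$ are disjoint, every union of them is closed, and only finitely many of them meet a given compact set. Moreover, $\psi\le2\gamma_m$ is bounded on $B_W$, while $\psi\to\infty$ on $E$. Thus each $B_W$ is compact.

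Let $B'$ be the union of those $B_W$ which meet $\{s=R\}$, and let $B''$ be the union of the rest. Choose $R'>R$ with $B'\subset\{s<R'\}$, and put
\[
Q=\{t\in E:R\le s\le R'\}\cong\Delta^I\times\Delta^J\times[R,R'].
\]
By Urysohn's lemma there is a continuous $\phi:Q\to[-1,1]$ which equals $1$ on $\{s=R\}\cup B'$ and equals $-1$ on $\{s=R'\}\cup(B''\cap Q)$. Let $Y=\phi^{-1}(0)$. If $t\in Y$ and $m$ is active at $t$, then $W_m(t)$ is persistent.

\smallskip
\emph{Step 3: two maps to simplices.}
Define
\begin{align*}
\cF^+&=\{W_k(t)\::\:t\in Y,\ k\ge m\text{ active at }t\},\\
\cF^-&=\{W_k(t)^\perp\::\:t\in Y,\ k<m\text{ active at }t\}.
\end{align*}
These sets are finite, because $Y$ is compact. By \eqref{eq:persistent}, Proposition \ref{prop:map} applies to $\cF^+$ and gives $F^+:|\cF^+|\to\Delta^J$. The members of $\cF^-$ have dimension greater than $n-|I|$. So the proposition, with $I$ in place of $J$, also gives $F^-:|\cF^-|\to\Delta^I$.

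The set $Y$ is the union of the closed sets
\[
Y^+=\{t\in Y:\max_{k\ge m}\gamma_k(t)=\psi(t)\},\qquad Y^-=\{t\in Y:\max_{k<m}\gamma_k(t)=\psi(t)\},
\]
where $Y^-=\emptyset$ if $m=1$. Put $\omega_k=\max(\gamma_k-\psi/2,0)$. Using barycentric coordinates, define continuous maps $f^\pm:Y^\pm\to|\cF^\pm|$ by
\[
f^+(t)=\frac{\sum_{k\ge m}\omega_k(t)\,[W_k(t)]}{\sum_{k\ge m}\omega_k(t)},\qquad
f^-(t)=\frac{\sum_{k<m}\omega_k(t)\,[W_k(t)^\perp]}{\sum_{k<m}\omega_k(t)},
\]
where terms with $\omega_k(t)=0$ are omitted. By Tietze's theorem, $F^+\circ f^+$ and $F^-\circ f^-$ extend to continuous maps $\hat y:Q\to\Delta^J$ and $\hat x:Q\to\Delta^I$.

\smallskip
\emph{Step 4: a fixed point.}
Let $\hat s(t)$ be the point of $[R,R']$ nearest to $s+\phi(t)$. By Brouwer's theorem, the map $(\hat x,\hat y,\hat s):Q\to Q$ has a fixed point $t=s(y-x)$. If $\phi(t)>0$, then $\hat s(t)=s$ forces $s=R'$, where $\phi=-1$. If $\phi(t)<0$, then $s=R$, where $\phi=1$. Both are impossible, so $t\in Y$.

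Suppose that $t\in Y^+$. Then $y=F^+(f^+(t))$. By Proposition \ref{prop:map}, there are an active $k$ and a set $K\supset\operatorname{supp}y$ with $\hat p_K(W_k(t))\ge\varepsilon$. For this set, $t_K=s(1-x_K)\ge0$.

Suppose that $t\in Y^-$. Then $x=F^-(f^-(t))$. By Proposition \ref{prop:map} and \eqref{eq:dual}, there are an active $k$ and a set $K$ disjoint from $\operatorname{supp}x$ with $\hat p_K(W_k(t))\ge\varepsilon$. For this set, $t_K=sy_K\ge0$.

In both cases $W=W_k(t)$ satisfies
\[
\|a_tp_W\|\ge e^{t_K}\hat p_K(W)\|p_W\|\ge\varepsilon\mu.
\]
On the other hand, $k$ is active, so Lemma \ref{lem:minkowski}(1) gives $\|a_tp_W\|\le Me^{-\psi(t)/4}$. This contradicts \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Here $\pi$ is the identity, and the roots are positive multiples of the vectors $e_i-e_j$ of the individual factors. If $t\in D(C)$, then Theorem \ref{thm:exist} gives a point with a divergent $C$-trajectory for which $t$ is not an obvious direction.

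Suppose that $t\notin D(C)$. The cone $D(C)$ is finitely generated, so there is a linear functional $\xi$ with $\xi\ge0$ on $D(C)$ and $\xi(t)<0$. On each factor write $\xi(u)=\sum_i\xi_iu_i$. Since $\sum_iu_i=0$, this is a non-negative combination of the functionals $u\mapsto u_I$, where $I$ runs over the non-empty proper sets of the form $\{i:\xi_i\ge\tau\}$. Hence $t_I<0$ for some factor $\SL_n$ and some such set $I$.

For $i\in I$ and $j\notin I$ we have $\xi(e_j-e_i)<0$. So $e_j-e_i\notin D(C)$, and therefore $e_j-e_i\in C$. These vectors generate $E_I$, because $y-x=\sum_{i,j}x_iy_j(e_j-e_i)$ for $x\in\Delta^I$ and $y\in\Delta^{[n]\setminus I}$. As $C$ is convex, $E_I\subset C$.

Now take any point with a divergent $C$-trajectory, and let $\Lambda=g\Z^n$ be its component in the chosen factor. The cone $E_I$ acts trivially on the other factors, so the $E_I$-trajectory of $\Lambda$ diverges. By Theorem \ref{thm:rigid}, $\R^I$ is rational. Then $v=g^{-1}p_{\R^I}$ is a non-zero vector of $\bigwedge^{|I|}\Z^n$, and $a_{st}gv=e^{st_I}gv\to0$ as $s\to+\infty$. So $t$ is an obvious direction.

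The last assertion of the theorem now follows from Lemma \ref{lem:directions}.
\end{proof}

\end{document}
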